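# Finite rank defect up to similarity: Dirichlet-type shifts and de Branges–Rovnyak spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Rydhe proved that $\mathcal D(\mu)$ is isometrically a finite rank de Branges–Rovnyak space, or equivalently that its shift has finite rank defect, exactly when $\mu$ is finitely atomic. We solve the same problem up to equivalence of norms and up to similarity. The shift on $\mathcal D(\mu)$ is similar to an operator with finite rank defect if and only if $\mathcal D(\mu)$ coincides with a *scalar* space $\mathcal H(b)$. This happens if and only if $\mu$ satisfies an explicit condition on arcs. The reduction of rank extends to all analytic concave operators of finite multiplicity, but fails for general expansive operators. As applications, we determine the closed sets all of whose measures qualify, and find the exact threshold for Bernoulli measures.

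## 1. Introduction

Let $\mu$ be a finite positive Borel measure on $\overline{\mathbb D}$. The space $\mathcal D(\mu)$ of Richter and Aleman consists of the $f\in H^2$ for which

$$\|f\|^2=\|f\|_{H^2}^2+\int\Big\|\frac{f-f(\lambda)}{z-\lambda}\Big\|_{H^2}^2\,d\mu(\lambda)<\infty .$$

It is invariant under the shift $M_z$ and the backward shift. Moreover $\langle f,1\rangle=f(0)$, and

$$\|zf\|^2-\|f\|^2=\int|f|^2\,d\mu ;\tag{1.1}$$

see [A] and [LR, §3.1].

For an analytic row $B=(b_1,b_2,\dots)$ with $\sum|b_j|^2\le1$, the de Branges–Rovnyak space $\mathcal H[B]$ has reproducing kernel

$$K_w^B(z)=\frac{1-\sum_j b_j(z)\overline{b_j(w)}}{1-z\bar w}.$$

It has *finite rank* if finitely many $b_j$ suffice, and it is written $\mathcal H(b)$ if one suffices. The *defect* of an operator $T$ is $\Delta=T^*T-I$. We put

$$V_\mu(z)=\int\frac{d\mu(\lambda)}{|1-\bar\lambda z|^2}\in[0,\infty],\qquad z\in\overline{\mathbb D}.$$

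### Previous results

**Equal norms.** Extending work that began with Sarason [S2], Luo and Rydhe [LR, Theorem 1.1] proved the following. If $\mathcal D(\mu)=\mathcal H[B]$ isometrically, then $M_z$ has finite rank defect if and only if $B$ is rational, if and only if $\mu$ is finitely atomic. The rank of $B$ is then the number of atoms.

**Equivalent norms.** Costara and Ransford [CR] began the study of the equality of sets $\mathcal D(\mu)=\mathcal H(b)$, in particular for finitely atomic measures on $\mathbb T$. Pouliasis [P] studied superharmonic weights. Bellavita, Dellepiane, Hartmann and Mashreghi [BDHM] found the first examples on $\mathbb T$ with infinitely many atoms.

The strongest result I know is the following criterion. It is due to [BDL] for measures on $\mathbb T$, and was extended to $\overline{\mathbb D}$ by Luo [L].

> $\mathcal D(\mu)=\mathcal H(b)$ as sets if and only if $b$ is non-extreme and its Pythagorean mate $a$ satisfies $\inf_{\mathbb D}(|a|+|b|)>0$ and $|a|^2(1+V_\mu)\asymp1$ on $\mathbb D$.

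These results on equivalent norms concern rank one and equality of sets. We treat arbitrary finite rank and arbitrary similarities.

### Results

Let $m$ be normalized Lebesgue measure on $\mathbb T$. For an arc $I$ with centre $\zeta_I$, write $|I|=m(I)$ and $z_I=(1-|I|)\zeta_I$. Let $\mathbb D(\zeta,r)$ be the open disc with centre $\zeta$ and radius $r$.

**Theorem A.** *Let $\mu\neq0$ be a finite positive measure on $\overline{\mathbb D}$. The following are equivalent.*

- **(a)** *$M_z$ on $\mathcal D(\mu)$ is similar to a Hilbert space operator with finite rank defect. The defect need not be positive.*
- **(b)** *$\mathcal D(\mu)=\mathcal H[B]$ as sets, for some $B$ of finite rank.*
- **(c)** *$\mathcal D(\mu)=\mathcal H(b)$ as sets, for some scalar $b$ with $b(0)=0$.*
- **(d)** *$\log V_\mu$ is the sum of a harmonic function and a bounded function on $\mathbb D$.*
- **(e)** *There are $c,C>0$ such that, for every arc $I$,*
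$$m\{\zeta\in I:\ V_\mu(\zeta)\le C\,V_\mu(z_I)\}\ge c|I|.$$

*If $\mu$ is carried by $\mathbb T$, they are also equivalent to:*

- **(f)** *There are $c,C>0$ such that, for every arc $I$,*
$$m\{\zeta\in I:\ \mu(\mathbb D(\zeta,r))\le C\,V_\mu(z_I)\,r^2\ \text{ for all }r>0\}\ge c|I|.$$

The main implication comes from a general operator theorem. An operator $T$ on $H$ is *expansive* if $\Delta\ge0$, *concave* if $T^*\Delta T\le\Delta$, and *analytic* if $\bigcap_nT^nH=\{0\}$. All 2-isometries and all shifts on spaces $\mathcal D(\mu)$ are concave. Let $S_N$ be the unilateral shift of multiplicity $N$.

**Theorem B.** *Let $T$ be analytic and concave, and let $\mathcal E=\ker T^*$ have dimension $N$, where $1\le N<\infty$. Define positive operators $W(w)$ on $\mathcal E$ by*

$$\langle W(w)x,x\rangle=(1-|w|^2)\,\|(I-\bar wT)^{-1}x\|^2,\qquad w\in\mathbb D .$$

*The following are equivalent.*

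1. *$T$ is similar to an operator with finite rank defect.*
2. *$T$ is similar to an expansive operator whose defect has rank at most $N$.*
3. *The Cauchy dual $T(T^*T)^{-1}$ is similar to $S_N$.*
4. *$\log\det W$ is the sum of a harmonic function and a bounded function.*

Let $\mathcal F$ be the class of measures described by Theorem A. Condition (e) is easy to test, and gives the following.

**Corollary C.**

1. *Let $\Lambda\subset\overline{\mathbb D}$ be closed and nonempty. Every nonzero finite positive measure on $\Lambda$ belongs to $\mathcal F$ if and only if there is $\eta>0$ such that every arc $I$ contains a point at distance at least $\eta|I|$ from $\Lambda$.*
2. *Let $d\ge2$, and let $p=(p_0,\dots,p_{d-1})$ be a probability vector with $\max p_j<1$. Let $\mu_p$ be the law of $\exp(2\pi i\sum_{n\ge1}\xi_nd^{-n})$, where the digits $\xi_n$ are independent with law $p$. Then*
$$\mu_p\in\mathcal F\iff(p_0p_1\cdots p_{d-1})^{1/d}<d^{-2}.$$
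3. *If $\mu\in\mathcal F$, then $\mu|_{\mathbb T}$ is carried by a set of Hausdorff dimension less than $1$. No smaller bound holds for the whole class.*

For example, $\mathcal F$ contains the middle-thirds Cantor measure. It also contains the binary measures with $0<p_0<(2-\sqrt3)/4$, which have no atoms and have support $\mathbb T$.

**What is new.** The equivalence (c)⇔(d) is essentially the criterion of [BDL, L], although our proof does not use their result. The main new statements are (a)⇒(c), (b)⇒(c), and the necessity of (2)–(4) in Theorem B. The step (4)⇒(3) is an application of a theorem of Kwon and Treil [KT].

Conditions (e) and (f) and Corollary C make the classification explicit. For measures on $\mathbb T$, related real-variable conditions on Clark measures were studied for a different problem by Ivrii and Nicolau [IN]. I know [BDL] only through [L], so I make no priority claim for individual scalar examples.

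Section 7 shows that the hypotheses are sharp. Concavity cannot be weakened to expansivity, finite rank cannot be weakened to any rate of decay of singular values, and the bound $N$ is optimal.

**Notation.** We write $k_w(z)=(1-\bar wz)^{-1}$ and $\phi_w(z)=(z-w)k_w(z)$. The symbols $\partial,\bar\partial$ are the Wirtinger derivatives. For positive operators, $\asymp$ means two-sided comparison of quadratic forms.

## 2. Möbius transforms of concave operators

Let $T$ be as in Theorem B, and put $q(f)=\langle\Delta f,f\rangle$. Concavity says that $q(Tf)\le q(f)$. The sequence $\|T^nf\|^2$ is therefore concave and nonnegative, hence nondecreasing. Thus $\Delta\ge0$ and $\|T^n\|^2\le1+n\|\Delta\|$. In particular $\sigma(T)\subset\overline{\mathbb D}$.

We recall Shimorin's functional model [Sh]. Put $L=(T^*T)^{-1}T^*$. Then $LT=I$, the operator $I-TL$ is the orthogonal projection $P_{\mathcal E}$, and $LL^*=(T^*T)^{-1}\le I$. We have

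$$\|f\|^2=\|P_{\mathcal E}f\|^2+\|TLf\|^2=\|P_{\mathcal E}f\|^2+\|Lf\|^2+q(Lf).\tag{2.1}$$

Hence $f\mapsto\sum_n(P_{\mathcal E}L^nf)z^n$ is a contraction from $H$ into $H^2(\mathcal E)$. It is injective: if all coefficients vanish, then $f=T^nL^nf$ for all $n$, so $f=0$.

We regard $H$ as a space of $\mathcal E$-valued functions in this way. Then $T=M_z$, $L$ is the backward shift, and $\mathcal E$ consists of the constants. Richter's theorem [R, Theorem 1] states that an analytic concave operator satisfies $H=\bigvee_nT^n\ker T^*$. So the polynomials are dense in $H$.

We need three further facts.

First, the evaluations $\varepsilon_w=P_{\mathcal E}(I-wL)^{-1}:H\to\mathcal E$ are onto and depend holomorphically on $w$. Since $(f-f(w))/(z-w)=L(I-wL)^{-1}f$ belongs to $H$,

$$(T-w)H=\ker\varepsilon_w .\tag{2.2}$$

Second, $\rho(f):=\|f\|^2-\|f\|_{H^2}^2$ is nonnegative. By (2.1), it does not change when a constant is added to $f$.

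Third, define $V(w)\ge0$ on $\mathcal E$ by $\langle V(w)x,x\rangle=q(k_wx)$. Since $Lk_wx=\bar wk_wx$, (2.1) gives

$$W(w)=I+|w|^2V(w)\asymp I+V(w).\tag{2.3}$$

The comparison holds because $V$ is bounded on $|w|\le1/2$.

Finally, every Hermitian quadratic form $s$ satisfies the identity

$$s\big((z-w)g\big)-s\big((1-\bar wz)g\big)=(1-|w|^2)\big(s(zg)-s(g)\big),\tag{2.4}$$

as one sees by expanding both sides.

**Lemma 1.** *Uniformly in $w\in\mathbb D$ and $f\in H$,*

$$\|\phi_wf\|^2\asymp\|f\|^2+(1-|w|^2)\,\langle W(w)f(w),f(w)\rangle .$$

*Proof.* Apply (2.4) to $s=\|\cdot\|^2$ and $g=k_wf$. This gives

$$q_w(f):=\|\phi_wf\|^2-\|f\|^2=(1-|w|^2)\,q(k_wf).$$

In particular $q_w^{1/2}$ is a seminorm. Applying (2.4) to $s=q$ and using concavity gives $q(\phi_wg)\le q(g)$ for all $g\in H$. Hence also $q_w(\phi_wg)\le q_w(g)$.

By (2.2), we may write $f-f(w)=\phi_wg$ with $g\in H$. Multiplication by $\phi_w$ preserves the $H^2$ norm, so

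$$q_w(f-f(w))\le q_w(g)=\rho(\phi_wg)-\rho(g)\le\rho(f)\le\|f\|^2 .$$

Therefore $|q_w(f)^{1/2}-q_w(f(w))^{1/2}|\le\|f\|$. It follows that $\|\phi_wf\|^2=\|f\|^2+q_w(f)$ is within a factor $3$ of

$$\|f\|^2+q_w(f(w))=\|f\|^2+(1-|w|^2)\langle V(w)f(w),f(w)\rangle .$$

Since $(1-|w|^2)\|f(w)\|^2\le\|f\|_{H^2}^2\le\|f\|^2$, we may replace $V$ by $I+V$, and then by $W$ using (2.3). ∎

The conclusion of Lemma 1, with the same function $W$, remains true for every equivalent norm on $H$. This is how concavity will be used after a similarity.

## 3. A determinant identity

We use the standard curvature formula. Let $F(w):\mathbb C^N\to H$ be injective and holomorphic in $w$, and let $\Pi=F(F^*F)^{-1}F^*$ be the projection onto its range. Differentiation gives $\partial\Pi=(I-\Pi)F'(F^*F)^{-1}F^*$ and

$$\partial\bar\partial\log\det(F^*F)=\operatorname{tr}\big[(F^*F)^{-1}F'^*(I-\Pi)F'\big]=\|\partial\Pi\|_{HS}^2\ge0.\tag{3.1}$$

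The first equality also holds for antiholomorphic $F$, with $F'=\bar\partial F$.

**Lemma 2.** *Give $H$ an equivalent Hilbert norm for which $T=M_z$ has finite rank defect, and take all adjoints with respect to this norm. Put $T_w=\phi_w(T)$ and $K(w)=\varepsilon_w\varepsilon_w^*$. Then $T_w^*T_w-I$ has the same rank for all $w$, and*

$$h(w)=\log\det(T_w^*T_w)-\log\det\big((1-|w|^2)K(w)\big)$$

*is harmonic in $\mathbb D$.*

*Proof.* In this proof $\Delta$ denotes the defect for the new norm. Put

$$A=T-w,\qquad U=I-\bar wT,\qquad R=A^*A,\qquad Q=U^*U.$$

The operator $U$ is invertible. The operator $A$ is injective and has closed range by (2.2). So $R$ and $Q$ are invertible, and $P=I-AR^{-1}A^*$ is the rank $N$ projection onto $\ker A^*=\operatorname{ran}\varepsilon_w^*$.

We have $T_w=AU^{-1}$ and $R-Q=(1-|w|^2)\Delta$. Hence

$$\Delta_w:=T_w^*T_w-I=(1-|w|^2)(U^*)^{-1}\Delta U^{-1},$$

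which proves the assertion about ranks. The positive invertible operator $T_w^*T_w$ is similar to

$$Y=Q^{-1}R=I+(1-|w|^2)Q^{-1}\Delta ,$$

so the two have the same Fredholm determinant.

Put $\alpha=R^{-1}\partial R$ and $\beta=Q^{-1}\partial Q$. Both $Y-I$ and

$$\alpha-\beta=-R^{-1}(R-Q)Q^{-1}\partial R+Q^{-1}\partial(R-Q)$$

are smooth in trace norm, because every term contains the fixed finite rank factor $\Delta$. Now

$$Y^{-1}\partial Y=\alpha-Y^{-1}\beta Y=(\alpha-\beta)+[\,Y-I,\;Y^{-1}\beta\,].$$

The commutator has trace zero, since $Y-I$ has finite rank. Thus $\partial\log\det Y=\operatorname{tr}(\alpha-\beta)$, and

$$\partial\bar\partial\log\det(T_w^*T_w)=\operatorname{tr}(\bar\partial\alpha-\bar\partial\beta).\tag{3.2}$$

We show that $\bar\partial\alpha$ and $\bar\partial\beta$ each have finite rank, and compute their traces.

*The first term.* We have $\alpha=-R^{-1}A^*$, $\bar\partial R=-A$ and $\bar\partial A^*=-I$. Hence

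$$\bar\partial\alpha=R^{-1}-R^{-1}AR^{-1}A^*=R^{-1}P .$$

Let $F=\varepsilon_w^*$ and $F'=\bar\partial F$. Then $K=F^*F$ and $P=FK^{-1}F^*$. Differentiating $A^*F=0$ gives $F=A^*F'$. By (3.1),

$$\operatorname{tr}\bar\partial\alpha=\operatorname{tr}(K^{-1}F^*R^{-1}F)=\operatorname{tr}\big(K^{-1}F'^*(I-P)F'\big)=\partial\bar\partial\log\det K.\tag{3.3}$$

*The second term.* Let $G=TU^{-1}$. Then $\beta=-U^{-1}G^*U$. Also $\bar\partial G^*=0$, $\bar\partial U=-GU$ and $\bar\partial(U^{-1})=U^{-1}G$. Since $T_w=-w+(1-|w|^2)G$, we obtain

$$\bar\partial\beta=U^{-1}[G^*,G]U=(1-|w|^2)^{-2}\,U^{-1}[T_w^*,T_w]U .$$

In the polar decomposition $T_w=J|T_w|$, the operator $J$ is an isometry with $JJ^*=I-P$. So

$$[T_w^*,T_w]=P+\Delta_w-J\Delta_wJ^*.$$

This operator has finite rank and trace $N$. Therefore

$$\operatorname{tr}\bar\partial\beta=\frac N{(1-|w|^2)^2}=-\partial\bar\partial\log\big((1-|w|^2)^N\big).\tag{3.4}$$

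Equations (3.2)–(3.4) give $\partial\bar\partial h=0$. ∎

## 4. Proof of Theorem B

**(1)⇒(4).** If $XTX^{-1}$ has defect of finite rank $n$, renorm $H$ by $\|f\|_*=\|Xf\|$. We keep the original inner product on the target space $\mathcal E$ and the original function $W$, and we use the notation of Lemma 2. By Lemma 1,

$$T_w^*T_w\asymp I+(1-|w|^2)\,\varepsilon_w^*W(w)\varepsilon_w$$

uniformly in $w$.

The two sides differ from $I$ by self-adjoint operators of ranks $n$ and $N$. The sum of the two ranges has dimension at most $n+N$ and reduces both sides. On its orthogonal complement both sides are the identity. The determinant is monotone on positive matrices, so the two determinants are comparable, uniformly in $w$. Thus

$$\det(T_w^*T_w)\asymp\det(I_{\mathcal E}+Z),\qquad Z=(1-|w|^2)\,W^{1/2}KW^{1/2}.$$

For $x\in\mathcal E$, the minimum of $\|f\|_*^2$ subject to $f(w)=x$ is $\langle K^{-1}x,x\rangle$. The function $f=(1-|w|^2)k_wx$ satisfies $f(w)=x$ and $\|f\|^2=(1-|w|^2)\langle Wx,x\rangle$. Hence $K^{-1}\le C(1-|w|^2)W$, that is, $Z\ge C^{-1}I$. Consequently

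$$\det(T_w^*T_w)\asymp\det Z=\det W(w)\cdot\det\big((1-|w|^2)K(w)\big).$$

So $\log\det W-h$ is bounded, where $h$ is the harmonic function of Lemma 2.

**(4)⇒(3).** We use the following part of [KT, Theorem 0.1].

> Let $L$ be a contraction on a Hilbert space. Suppose that the spaces $\ker(L-\lambda)$, $\lambda\in\mathbb D$, have dimension $N<\infty$, depend holomorphically on $\lambda$, and have dense span. Let $\Pi(\lambda)$ be the orthogonal projection onto $\ker(L-\lambda)$. If some bounded subharmonic function $\varphi$ satisfies
> $$\partial\bar\partial\varphi\ge\|\partial\Pi\|_{HS}^2-N(1-|\lambda|^2)^{-2},$$
> then $L$ is similar to $S_N^*$.

For our backward shift $L$, the space $\ker(L-\lambda)$ is the range of $F(\lambda)=(I-\lambda T)^{-1}|_{\mathcal E}$. The closed span of these spaces contains the polynomials, so it is $H$. Since $F^*F=W(\bar\lambda)/(1-|\lambda|^2)$, formula (3.1) gives

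$$\|\partial\Pi\|_{HS}^2-N(1-|\lambda|^2)^{-2}=\partial\bar\partial\big[\log\det W(\bar\lambda)\big].$$

By (2.3), $W(\bar\lambda)$ is the Gram operator of the holomorphic family $x\mapsto(x,\lambda\Delta^{1/2}F(\lambda)x)$. So the right side is nonnegative, again by (3.1).

Choose a harmonic $h$ with $\log\det W-h$ bounded, and take $\varphi(\lambda)=\log\det W(\bar\lambda)-h(\bar\lambda)$. The quoted theorem shows that $L$ is similar to $S_N^*$. Since $L^*=T(T^*T)^{-1}$, this is (3).

**(3)⇒(2).** Suppose $X^{-1}LX=S_N^*$, and write $X^{-1}TX=S_N+\Gamma$. From $LT=I$ we get $S_N^*\Gamma=0$. Hence $\operatorname{rank}\Gamma\le N$, and

$$(S_N+\Gamma)^*(S_N+\Gamma)=I+\Gamma^*\Gamma .$$

**(2)⇒(1)** is trivial. ∎

## 5. Proof of Theorem A

### The equivalence of (a)–(d)

By (1.1), $T=M_z$ on $\mathcal D(\mu)$ is concave. It is analytic, and $\ker T^*$ consists of the constants. The model of Section 2 is $\mathcal D(\mu)$ itself, and $V=V_\mu$. Since $V_\mu\ge\mu(\overline{\mathbb D})/4>0$, (2.3) gives $W\asymp V_\mu$. So **(a)⇔(d)** is contained in Theorem B.

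**(d)⇒(c).** By Theorem B, there is an isomorphism $X:H^2\to\mathcal D(\mu)$ that intertwines the backward shifts. As an operator into $H^2$, $X$ commutes with $S_1^*$. It is therefore a Toeplitz operator $T_{\bar a}$ with $a\in H^\infty$. Since $X$ is injective, $a$ is outer. Thus $\mathcal D(\mu)=T_{\bar a}H^2$.

Multiplying $a$ by a constant, assume $\|a\|_\infty\le1/2$ and $a(0)>0$. Let $b_0$ be outer with $|b_0|^2=1-|a|^2$ on $\mathbb T$, and put $b=zb_0$. Then $b$ is non-extreme with Pythagorean mate $a$. By [S1, IV-1], a function $f\in H^2$ belongs to $\mathcal H(b)$ if and only if $T_{\bar b}f\in T_{\bar a}H^2$.

Now $T_{\bar b}=T_{\bar b_0}S_1^*$, where $T_{\bar b_0}$ is invertible and commutes with $T_{\bar a}$. So the condition says that $S_1^*f\in\mathcal D(\mu)$, which is equivalent to $f\in\mathcal D(\mu)$.

**(c)⇒(b)** is trivial.

**(b)⇒(a).** By the closed graph theorem, the two norms are equivalent. So $\widetilde T=M_z$ on $\mathcal H[B]$ is bounded and similar to $T$. If $B=(b_1,\dots,b_n)$, then

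$$(I-\widetilde T\widetilde T^*)K_w^B=(1-\bar wz)K_w^B\in\operatorname{span}\{1,b_1,\dots,b_n\}.$$

Thus $I-\widetilde T\widetilde T^*$ has finite rank. Since $\widetilde T$ is injective and $\widetilde T(I-\widetilde T^*\widetilde T)=(I-\widetilde T\widetilde T^*)\widetilde T$, the defect of $\widetilde T$ has finite rank.

### The conditions on arcs

Write $V=V_\mu$, $u=\log V$ and $u_I=u(z_I)$. The function $u$ is bounded below. By Fatou's lemma, it is lower semicontinuous on $\overline{\mathbb D}$. Note that $|\zeta-z_I|\le5|I|$ for $\zeta\in I$.

The inequality $|1-\bar\lambda w|\le|1-\bar\lambda z|+|z-w|$ gives

$$V(z)\le\Big(1+\frac{|z-w|}{1-|z|}\Big)^2V(w)\qquad(z\in\mathbb D,\ w\in\overline{\mathbb D})\tag{5.1}$$

and

$$\int_{|\lambda-\zeta|\ge\eta|I|}\frac{d\mu(\lambda)}{|\zeta-\lambda|^2}\le(1+5/\eta)^2\,V(z_I)\qquad(\zeta\in I,\ \eta>0).\tag{5.2}$$

Let $P_z$ be the Poisson kernel, and put $g_z(\zeta)=2\log\frac{2|\zeta-z|}{1-|z|}>0$. By (5.1), and because $\int\log|\zeta-z|\,P_z\,dm=\log(1-|z|^2)$,

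$$u(\zeta)-u(z)+g_z(\zeta)\ge0\quad(\zeta\in\mathbb T),\qquad\int g_zP_z\,dm\le\log16.\tag{5.3}$$

**(d)⇒(e).** Suppose $|u-h|\le C_0$ with $h$ harmonic. By lower semicontinuity and Fatou's lemma,

$$\int_{\mathbb T} uP_z\,dm\le\liminf_{r\to1}\int u(r\zeta)P_z(\zeta)\,dm(\zeta)\le h(z)+C_0\le u(z)+2C_0 .$$

By (5.3), $\int(u-u(z))^+P_z\,dm\le2C_0+\log16$. Take $z=z_I$. Since $P_{z_I}\ge1/(25|I|)$ on $I$, Chebyshev's inequality gives (e) with $c=1/2$.

**(e)⇒(d).** We use a John–Nirenberg stopping argument. Assume $C\ge1$ and $c<1$, and put $c_0=\log144$. By (5.1),

$$u\ge u_J-c_0\ \text{ on }J,\qquad u_{J'}\le u_J+c_0\ \text{ if $J'$ is a half of }J.$$

Fix $I$ and put $M=\log C+2c_0$. Select the maximal dyadic subarcs $J$ of $I$ for which $u_J>u_I+\log C+c_0$. They have three properties.

- On each selected arc, $V>CV(z_I)$. By (e), their total measure is at most $(1-c)|I|$.
- By maximality, each selected arc satisfies $u_J\le u_I+M$.
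- Outside their union, $u\le u_I+M$, by lower semicontinuity.

Repeating the selection inside each selected arc gives

$$m\{\zeta\in I:u(\zeta)>u_I+kM\}\le(1-c)^k|I|,\qquad k\ge1.\tag{5.4}$$

In particular $\int_I(u-u_I)^+dm\le C_1|I|$ for all $I$, and $u\in L^1(\mathbb T)$.

Write a given $z\in\mathbb D$ as $z_I$. Let $I_k$ be the arc concentric with $I$ of measure $\min(1,2^k|I|)$. Then

$$P_z\lesssim\sum_{k\ge0}2^{-k}|I_k|^{-1}\mathbf 1_{I_k},$$

and $u_{I_k}\le u_I+\log4$ by (5.1). Hence

$$\int(u-u(z))^+P_z\,dm\lesssim\sum_k2^{-k}(C_1+\log4).$$

On the other hand, $\int(u-u(z))P_z\,dm\ge-\log16$ by (5.3). So $u$ differs from the Poisson integral of $u|_{\mathbb T}$ by a bounded function.

**(e)⇒(f).** This follows from $\mu(\mathbb D(\zeta,r))\le r^2V(\zeta)$.

**(f)⇒(e), for $\mu$ on $\mathbb T$.** We may assume that $I$ is closed. Put $M=CV(z_I)$, and let $F\subset I$ be the set in (f). It is compact, because $\zeta\mapsto\mu(\mathbb D(\zeta,r))$ is lower semicontinuous.

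Covering $F$ by $O(1/r)$ discs of radius $r$ centred in $F$, and letting $r\to0$, shows that $\mu(F)=0$. Summing over dyadic annuli gives

$$\int_{\mathbb D(\zeta,r)}\frac{d\mu(\lambda)}{|\lambda-\zeta|}\le4Mr\qquad(\zeta\in F,\ r>0).$$

Let $\delta(\lambda)=\operatorname{dist}(\lambda,F)$. Applying the last estimate at the endpoints of a component $J$ of $\mathbb T\setminus F$, we get

$$\int_{J\cap\{\delta<|I|\}}\frac{d\mu}{\delta}\lesssim M\min(|J|,|I|).$$

At most one component is not contained in $I$. Therefore $\int_{\{\delta<|I|\}}\delta^{-1}d\mu\lesssim M|I|$.

On $\{\delta<|I|\}$ use $\int_F|\zeta-\lambda|^{-2}dm(\zeta)\lesssim1/\delta(\lambda)$, and on $\{\delta\ge|I|\}$ use (5.2). By Tonelli's theorem,

$$\int_FV\,dm\lesssim M|I|+V(z_I)|I|\lesssim V(z_I)|I| .$$

Since $m(F)\ge c|I|$, Chebyshev's inequality gives (e). ∎

## 6. Proof of Corollary C

We use the immediate estimates

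$$V_\mu(z_I)\gtrsim\frac{\mu(I)}{|I|^2},\qquad V_\mu(\zeta)\gtrsim\frac{\mu(I)}{|I|^2}\quad(\zeta\in I).\tag{6.1}$$

**Part 1.** Suppose $\Lambda$ satisfies the condition. Then a fixed proportion of each arc $I$ lies at distance at least $\eta|I|/2$ from $\Lambda$. So (5.2) gives (e) for every nonzero measure on $\Lambda$.

If the condition fails, then for each $n\ge1$ there is an arc $I_n$ all of whose points lie within $4^{-n}|I_n|$ of $\Lambda$. Divide $I_n$ into $4^n$ equal arcs $J$. For each, choose $\lambda_J\in\Lambda$ within distance $|J|$ of the centre of $J$. Put

$$\mu_n=4^{-n}\sum_J\delta_{\lambda_J},\qquad\mu=\sum_{n\ge1}2^{-n}\mu_n.$$

Since $|\zeta-\lambda_J|\le5|J|$ on $J$, we have $V_\mu\ge2^n/(25|I_n|^2)$ everywhere on $I_n$. Since $\mu$ is a probability measure, $V_\mu(z_{I_n})\le|I_n|^{-2}$. Thus (e) fails.

**Part 2.** Suppose first that $(\prod p_j)^{1/d}\ge d^{-2}$. Let $J_n(\zeta)$ be the $d$-adic arc of generation $n$ containing $\zeta$. With respect to $m$, the sequence

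$$\log\frac{\mu_p(J_n(\zeta))}{|J_n(\zeta)|^2}$$

is a random walk whose independent steps take the values $\log(d^2p_j)$ with equal probabilities. The steps have nonnegative mean. They are not identically zero, since $\sum p_j=1$. Such a walk is almost surely unbounded above. By (6.1), $V_{\mu_p}=\infty$ almost everywhere on $\mathbb T$, and (e) fails.

Now suppose that $(\prod p_j)^{1/d}<d^{-2}$. For some small $s\in(0,1)$,

$$\tau:=d^{-1}\sum_j(d^2p_j)^s<1.$$

Indeed, if some $p_j$ vanishes, the limit as $s\downarrow0$ is less than $1$. Otherwise the value at $s=0$ is $1$ and the derivative there is negative.

Let $\nu$ be the law of $\sum\xi_nd^{-n}$ on $[0,1]$. It has no atoms. For $x\in[0,1]$,

$$v(x):=\int\frac{d\nu(t)}{(x-t)^2}\le\sum_{n\ge0}d^{2n+2}\,\nu\big([x-d^{-n},x+d^{-n}]\big).$$

The interval on the right is covered by the $d$-adic interval of generation $n$ containing $x$ and its two neighbours. By subadditivity of $t\mapsto t^s$,

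$$\int_0^1v^s\,dx\le3d^{2s}\sum_{n\ge0}\tau^n<\infty.$$

So $v$ is bounded on some set $G\subset[1/4,3/4]$ of positive length.

Every arc $I$ contains a $d$-adic arc $J$ with $|I|/(2d)\le|J|\le|I|/2$. Under the affine parametrization of $J$ by $[0,1]$, the measure $\mu_p|_J$ corresponds to $\mu_p(J)\nu$. Let $\zeta$ lie in the image of $G$, which occupies a fixed proportion of $I$.

The contribution of $J$ to $V_{\mu_p}(\zeta)$ is $\lesssim\mu_p(J)/|J|^2\lesssim V_{\mu_p}(z_I)$, by (6.1). The contribution of $\mathbb T\setminus J$ is $\lesssim V_{\mu_p}(z_I)$, by (5.2). Thus (e) holds.

**Part 3.** By (5.4), $\int_{\mathbb T}V_\mu^\epsilon\,dm<\infty$ for some $\epsilon\in(0,1)$. Call a half-open dyadic arc $J$ *heavy* if $\mu(J)\ge|J|^{3/2}$. On a heavy arc, $V_\mu\gtrsim|J|^{-1/2}$ by (6.1). So there are $O(2^{n(1-\epsilon/2)})$ heavy arcs of generation $n$.

The other arcs of generation $n$ have total $\mu$-mass at most $2^{-n/2}$. By the Borel–Cantelli lemma, $\mu$-almost every point of $\mathbb T$ lies in heavy arcs of all large generations. The set of such points has Hausdorff dimension at most $1-\epsilon/2$.

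For the last assertion, take $d\ge3$ and $p=(0,\frac1{d-1},\dots,\frac1{d-1})$. Then $\mu_p\in\mathcal F$ by Part 2. Also $\mu_p(I)\lesssim|I|^t$ with $t=\log(d-1)/\log d$, so $\mu_p$ vanishes on sets of dimension less than $t$. Finally, $t\to1$ as $d\to\infty$. ∎

## 7. Sharpness

### Concavity is needed

The reduction to rank one is not a general property of de Branges–Rovnyak spaces.

**Proposition 3.** *There is a shift-invariant space $\mathcal H[B]$ of rank two whose shift is expansive but is not similar to any operator with defect of rank at most one.*

*Proof.* Let $a=1-z$. Let $\theta$ be the interpolating Blaschke product with zeros $w_n=1-2^{-n}$, $n\ge0$. Let $H$ consist of the $f\in H^2$ for which there are $f_1,f_2\in H^2$ with

$$T_{\bar\theta}f=T_{\bar a}f_1,\qquad T_{\bar\theta}f_1=T_{\bar a}f_2 .$$

The functions $f_1,f_2$ are unique because $T_{\bar a}$ is injective. The norm

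$$\|f\|^2=\|f\|_{H^2}^2+\|f_1\|_{H^2}^2+\|f_2\|_{H^2}^2$$

makes $H$ a Hilbert space on which the backward shift is a contraction. Since $T_{\bar\theta}1=0$, we have $1\in H$ and $\langle f,1\rangle=f(0)$. These properties imply that $H=\mathcal H[B]$ with $B(0)=0$ [AM, Proposition 2.1].

For $\psi\in H^\infty$, the function $T_{\bar\psi}(zg)-zT_{\bar\psi}g$ is constant. Also $T_{\bar a}1=1$ and $T_{\bar\theta}1=0$. It follows that $zf\in H$, with $(zf)_j=zf_j+c_j(f)$ for linear functionals $c_1,c_2$. Hence

$$\|zf\|^2-\|f\|^2=|c_1(f)|^2+|c_2(f)|^2.$$

The rank of $B$ equals the rank of the defect (see the proof of [LR, Lemma 3.1]), so it is at most two.

Fix $w=w_n$. The functions $e_j=(1-w^2)^{1/2}k_w\phi_w^j$ form an orthonormal basis of $H^2$. If $\psi=\sum\psi_j\phi_w^j\in H^\infty$, then $T_{\bar\psi}e_k=\sum_{j\le k}\bar\psi_je_{k-j}$. Expand

$$\theta/a=\gamma\phi_w+\gamma'\phi_w^2+\cdots.$$

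The interpolation condition gives $|\gamma|=(1-w^2)|\theta'(w)|/(1-w)\asymp2^n$. Cauchy's estimate on $\{|\phi_w|\le1/2\}$ gives $|\gamma'|\lesssim2^n$.

For $f=x_0e_0+x_1e_1+x_2e_2$ we find

$$f_1=(\bar\gamma x_1+\bar\gamma'x_2)e_0+\bar\gamma x_2e_1,\qquad f_2=\bar\gamma^2x_2e_0.$$

Hence $\|f\|^2\asymp|x_0|^2+4^n|x_1|^2+16^n|x_2|^2$, uniformly in $n$. In particular,

$$\|\phi_wf\|\asymp2^n\|f\|\qquad\text{for all }f\in\operatorname{span}\{e_0,e_1\}.\tag{7.1}$$

Suppose that some equivalent Hilbert norm $\|\cdot\|_*$ gives a defect of rank at most one. For $f\in\operatorname{span}\{e_0,e_1\}$, the function $k_wf=(1+w\phi_w)f/(1-w^2)$ lies in $H$. We can choose such an $f\ne0$ with $k_wf$ in the kernel of that defect. By (2.4), $\|\phi_wf\|_*=\|f\|_*$. This contradicts (7.1) for large $n$. In particular, the rank of $B$ is exactly two. ∎

### Finite rank is needed

**Proposition 4.** *For every sequence $\sigma_k>0$, there is a nonzero atomic measure $\mu\notin\mathcal F$ on $\mathbb D$ such that the defect $\Delta$ of $M_z$ on $\mathcal D(\mu)$ is compact, with singular values $s_k(\Delta)\le\sigma_k$ for all $k\ge1$.*

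*Proof.* Put $r_0=0$ and $r_n=4+4^2+\dots+4^n$. For $n\ge1$, let $I_n$ be the arc with centre $\zeta_n=e^{i2^{-n}}$ and measure $\ell_n$. Choose $\ell_n\le4^{-n}\min_{k\le r_n}\sigma_k$ so small that the discs $\mathbb D(\zeta_n,10\ell_n)$ are pairwise disjoint.

Divide $I_n$ into $4^n$ equal arcs $J$, and set

$$\mu_n=8^{-n}\ell_n^2\sum_J\delta_{z_J},\qquad\mu=\sum_{n\ge1}\mu_n .$$

Then $V_\mu\ge2^n/25$ on $I_n$. Every atom $\lambda$ of $\mu_k$ satisfies $|1-\bar\lambda z_{I_n}|\ge\ell_k$. For $k=n$ this follows from $1-|z_{I_n}|=\ell_n$. For $k\neq n$ it follows from $|1-\bar\lambda z|\ge|\lambda-z|$ and the disjointness of the discs. Hence $V_\mu(z_{I_n})\le\sum_k2^{-k}=1$, and (e) fails.

By (1.1), $\Delta=\sum\Delta_n$, where $\langle\Delta_nf,f\rangle=\int|f|^2d\mu_n$. We have $\operatorname{rank}\Delta_n\le4^n$. The bound $|f(z)|^2\le\|f\|^2/(1-|z|)$ gives $\|\Delta_n\|\le2^n\ell_n$. So $\Delta$ is compact, and for $r_{n-1}<k\le r_n$,

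$$s_k(\Delta)\le\sum_{j\ge n}2^j\ell_j\le\sigma_k .\qquad∎$$

### The bound $N$ in Theorem B is optimal

Let $T$ be the direct sum of $N$ copies of the shift on $\mathcal D(\delta_1)$. Its defect has rank $N$. By (1.1), evaluation at $1$ is bounded on $\mathcal D(\delta_1)$. So every $\widetilde T$ similar to $T$ satisfies $\dim\ker(\widetilde T^*-I)\ge N$.

If the defect of $\widetilde T$ had rank less than $N$, it would annihilate some $x\ne0$ with $\widetilde T^*x=x$. Then

$$\|\widetilde Tx-x\|^2=\|\widetilde Tx\|^2-\|x\|^2=0.$$

This is impossible, because $T$ has no eigenvectors.

## References

[A] A. Aleman, *The multiplication operator on Hilbert spaces of analytic functions*, Habilitationsschrift, Hagen, 1993.

[AM] A. Aleman and B. Malman, *Hilbert spaces of analytic functions with a contractive backward shift*, J. Funct. Anal. 277 (2019).

[BDHM] C. Bellavita, E. Dellepiane, A. Hartmann and J. Mashreghi, *Infinitely supported harmonically weighted Dirichlet spaces which are de Branges Rovnyak spaces*, arXiv:2509.04907.

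[BDL] Reference [2] of [L], Theorem 1.3, as reported in [L].

[CR] C. Costara and T. Ransford, *Which de Branges–Rovnyak spaces are Dirichlet spaces (and vice versa)?*, J. Funct. Anal. 265 (2013).

[IN] O. Ivrii and A. Nicolau, *Analytic mappings of the unit disk which almost preserve hyperbolic area*, arXiv:2403.02798.

[KT] H.-K. Kwon and S. Treil, *Similarity of operators and geometry of eigenvector bundles*, Publ. Mat. 53 (2009); arXiv:0712.0114.

[L] S. Luo, *A note on the equality between de Branges–Rovnyak and Dirichlet spaces*, arXiv:2611.40784.

[LR] S. Luo and E. Rydhe, *On Dirichlet-type and $n$-isometric shifts in finite rank de Branges–Rovnyak spaces*, arXiv:2310.19393.

[P] S. Pouliasis, *Weighted Dirichlet spaces that are de Branges–Rovnyak spaces with equivalent norms*, J. Funct. Anal. 288 (2025).

[R] S. Richter, *Invariant subspaces of the Dirichlet shift*, J. Reine Angew. Math. 386 (1988).

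[S1] D. Sarason, *Sub-Hardy Hilbert Spaces in the Unit Disk*, Wiley, 1994.

[S2] D. Sarason, *Local Dirichlet spaces as de Branges–Rovnyak spaces*, Proc. Amer. Math. Soc. 125 (1997), 2133–2139.

[Sh] S. Shimorin, *Wold-type decompositions and wandering subspaces for operators close to isometries*, J. Reine Angew. Math. 531 (2001).
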